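\documentclass[letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PG}{\mathcal{P}(G)}
\newcommand{\uf}{\mathfrak{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{The Modular Function of a CCR Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

Anton Deitmar and Gerrit van Dijk asked whether a locally compact group must be unimodular if test functions act by trace class operators in all of its irreducible unitary representations. For a totally disconnected group, this hypothesis says that the irreducible unitary representations are admissible. We give a positive answer under a weaker hypothesis: every locally compact group whose reduced $C^*$-algebra is CCR (liminal) is unimodular. The proof needs no structure theory and no countability assumption. We describe the growth rate of the $L^2$-norms of convolution powers as a smallest Perron--Frobenius eigenvalue, and show that on a non-unimodular group this eigenvalue can be made to violate the Fredholm alternative. We also prove that on a CCR group the growth rate equals the spectral radius, so that Kesten's formula holds there for non-degenerate random walks which need not be symmetric.

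\end{abstract}

\section{Introduction}

\label{intro}

Our results, and the definitions needed to state them, are collected in this first section. Section \ref{operators} supplies some operator theory, after which the statements are proved in the order in which they appear here. An example is worked out in the appendix.

Let $G$ be a locally compact group. One says that $G$ is \emph{CCR}, or \emph{liminal}, if $\pi(h)$ is a compact operator for every irreducible unitary representation $\pi$ and every $h \in C_c(G)$. Our purpose is to show that \emph{every CCR group is unimodular}. It is enough to assume compactness for those $\pi$ which are weakly contained in the regular representation, and for those $h$ which are bi-invariant under one compact subgroup, chosen at will. The precise statement is Theorem \ref{main}.

\subsection{Attributions}

Several of our tools are classical, although we prove them in the form required. The use of ultrapowers in Perron--Frobenius theory is standard (see \cite[Chapter V]{Sch}), and the passage from an eigenvector to its modulus in Lemma \ref{modulus} goes back to Wielandt. Lemma \ref{pringsheim} is a version of Pringsheim's theorem; for results of this kind on local spectral radii see F\"orster and Nagy \cite{FN} and M\"uller and Peperko \cite{MP}. Behind Lemma \ref{domination} and the last step of Section \ref{radiusproof} is the known principle that a representation with a nonnegative matrix coefficient dominates the regular representation on nonnegative functions, which appears for instance in Shalom's paper \cite{Sha}.

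\subsection{Conventions and earlier results}

We fix a left Haar measure on $G$. The modular function $\Delta : G \to \R_{>0}$ is normalized by
\[ \int_G h(x^{-1}) \Delta(x)^{-1} \, dx = \int_G h(x) \, dx, \]
and $C_c(G)$ is a $*$-algebra under convolution, with $h^*(x) = \Delta(x)^{-1} \overline{h(x^{-1})}$. Powers $h^n$ are always convolution powers. The left regular representation $\lambda$ on $L^2(G)$ satisfies $\lambda(h)\xi = h * \xi$ and $\| \lambda(h) \| \leq \| h \|_1$, and the norm closure of $\lambda(C_c(G))$ is the reduced $C^*$-algebra $C^*_r(G)$.

\begin{definition}

A unitary representation of $G$ is \emph{tempered} if it is weakly contained in $\lambda$, that is, if it comes from a representation of $C^*_r(G)$. A $C^*$-algebra is \emph{CCR} if it acts by compact operators in each of its irreducible representations.

\end{definition}

Thus $C^*_r(G)$ is CCR whenever $G$ is. Deitmar and van Dijk call $G$ a \emph{trace class group} if $\pi(h)$ is of trace class for every irreducible unitary $\pi$ and every test function $h$ in the sense of Bruhat. Such groups are CCR \cite[proof of Theorem 1.7]{DvD}. If $G$ is totally disconnected, both conditions say that every irreducible unitary representation is \emph{admissible}, meaning that each compact open subgroup fixes only a finite-dimensional subspace (see \cite[Theorem 2.3]{DvD}). The question whether every trace class group is unimodular is the first of the open problems listed at the end of Section 4 of \cite{DvD}.

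There are precise descriptions of the CCR groups among connected groups, due to Puk\'anszky \cite{Puk}, and among algebraic groups over local fields of characteristic zero, due to Lipsman and to Bekka and Echterhoff \cite{BE}. Trace class Lie groups are studied further by van Dijk \cite{vD}. These works rely on structure theory which is not available for general totally disconnected groups.

For general groups, unimodularity has been derived from hypotheses of commutativity or finite-dimensionality. Leptin and Robertson \cite{LR} obtained it when the finite-dimensional unitary representations separate points, and Berg \cite{Berg} when $G$ belongs to a Gelfand pair. Shirbisheh \cite[Proposition 3.4]{Shi} treats Hecke pairs in which every double coset commutes with its inverse. In the opposite direction, Carter \cite[Theorem 1.2]{Car} proved that the non-unimodular group $N \rtimes_{\alpha} \Z$ is never CCR when $\alpha$ is a contractive automorphism of a nontrivial group $N$. As far as we know, the question has remained open for totally disconnected groups.

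\subsection{A family of examples}

\label{examples}

Let $p$ and $q$ be primes, and put
\[ G_{p,q} = (\Q_p \times \Q_q) \rtimes \Z, \]
where the generator of $\Z$ acts by $(x,y) \mapsto (px,q^{-1}y)$. This group is unimodular only when $p = q$. Every nonzero character $(a,b)$ of $\Q_p \times \Q_q$ induces an irreducible representation of $G_{p,q}$, which is admissible if and only if $a$ and $b$ are both nonzero. In particular, the regular representation is a direct integral of admissible irreducible representations.

So the representations we are looking for may form a null set in the decomposition of $L^2(G)$, and we cannot expect to find them by an argument which works almost everywhere in that decomposition. We will find them in an ultrapower of $L^2(G)$.

\subsection{The growth rate of convolution powers}

Write $\PG$ for the set of nonzero nonnegative functions in $C_c(G)$. For $\mu \in \PG$ let $O_{\mu}$ be the open set $\{ \mu > 0 \}$, and note that $O_{\mu * \nu} = O_{\mu}O_{\nu}$ and $O_{\mu^*} = O_{\mu}^{-1}$.

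\begin{definition}

The \emph{growth rate} and the \emph{spectral radius} of $\mu \in \PG$ are
\[ \rho(\mu) = \limsup_{n \to \infty} \| \mu^n \|_2^{1/n} \qquad \text{and} \qquad r(\mu) = \lim_{n \to \infty} \| \lambda(\mu)^n \|^{1/n}. \]
We call $\mu$ \emph{non-degenerate} if the semigroup $\bigcup_{n \geq 1} O_{\mu}^n$ is a subgroup of $G$.

\end{definition}

This subgroup is not required to be all of $G$. For example, $\mu$ is non-degenerate as soon as $O_{\mu} = O_{\mu}^{-1}$. For a probability measure on a discrete group, $-2 \log \rho(\mu)$ is the asymptotic R\'enyi entropy of order two studied in \cite{GPT}.

\begin{lemma}

For every $\mu \in \PG$ we have $0 < \rho(\mu) \leq r(\mu)$. If $\mu$ is non-degenerate, then $\| \mu^n \|_2^{1/n}$ converges to $\rho(\mu)$.

\label{limit}

\end{lemma}

The growth rate also has a spectral meaning, provided that we look only at nonnegative vectors.

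\begin{definition}

A number $s > 0$ is a \emph{cone eigenvalue} of $\mu \in \PG$ if there is a sequence of nonnegative unit vectors $\xi_i \in L^2(G)$ with $\| \mu * \xi_i - s\xi_i \|_2 \to 0$.

\end{definition}

\begin{theorem}

For every $\mu \in \PG$, the growth rate $\rho(\mu)$ is the smallest cone eigenvalue of $\mu$.

\label{cone}

\end{theorem}

\subsection{Twisting by the modular function}

An operator and its adjoint have the same spectral radius, so $r(\mu) = r(\mu^*)$. The growth rate has this symmetry when $G$ is unimodular, but not otherwise. For $t \in \R$, let $\mu_t = \Delta^t \mu$ denote the pointwise product.

\begin{lemma}

Let $\mu \in \PG$. Then $\rho((\mu_t)^*) = \rho(\mu_{t+1/2})$ for all $t \in \R$. If $\Delta(g) > 1$ for some $g \in O_{\mu}$, then $\rho(\mu_t) < \rho((\mu_t)^*)$ for all sufficiently large $t$.

\label{twist}

\end{lemma}

\subsection{Failure of the Fredholm alternative}

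By the Fredholm alternative, a nonzero real eigenvalue of a compact operator is also an eigenvalue of its adjoint. The next theorem turns the asymmetry of Lemma \ref{twist} into a violation of this rule. Write $A_{\mu}$ for the $C^*$-subalgebra of $C^*_r(G)$ generated by the single operator $\lambda(\mu)$.

\begin{theorem}

Let $\mu \in \PG$ be non-degenerate, with $\rho(\mu) < \rho(\mu^*)$. Then $A_{\mu}$ has an irreducible representation $\sigma$ such that $\rho(\mu)$ is an eigenvalue of $\sigma(\lambda(\mu))$ but not of $\sigma(\lambda(\mu))^*$. Consequently, $G$ has an irreducible tempered representation $\pi$ for which $\pi(\mu)$ is not compact.

\label{fredholm}

\end{theorem}

Here is the idea. In an ultrapower of $L^2(G)$, Theorem \ref{cone} gives a nonnegative eigenvector $f$ of $\mu$ with eigenvalue $\rho(\mu)$. If $\mu^*$ had an eigenvector with the same eigenvalue living on the support of $f$, its modulus would again be an eigenvector. Then $\rho(\mu)$ would be a cone eigenvalue of $\mu^*$, and it is too small for that.

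\subsection{The growth rate revisited}

When compactness does hold, we can identify the growth rate exactly.

\begin{theorem}

Let $\mu \in \PG$ be non-degenerate, and suppose that $\pi(\mu)$ is compact for every irreducible tempered representation $\pi$ of $G$. Then
\[ \lim_{n \to \infty} \| \mu^n \|_2^{1/n} = r(\mu). \]

\label{radius}

\end{theorem}

For $\mu = \mu^*$ this formula holds on every group, and goes back to Kesten \cite{Kes} and to Berg and Christensen \cite{BC}. It is also immediate for groups with the rapid decay property; see \cite{ALSW} for related formulas in that setting. In general it fails, even on the unimodular groups $G_{p,p}$, as we check in the appendix.

If $G$ is amenable then its trivial representation is tempered, so $r(\mu) = \| \mu \|_1$ for all $\mu \in \PG$. This gives the following consequence.

\begin{corollary}

If $G$ is an amenable CCR group and $\mu \in \PG$ is a non-degenerate probability density, then $\| \mu^n \|_2^{1/n} \to 1$.

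\end{corollary}

\subsection{Unimodularity}

We come to the main result.

\begin{theorem}

Let $G$ be a locally compact group which is not unimodular, and let $K \subset G$ be any compact subgroup. Then there exist a bi-$K$-invariant function $h \in C_c(G)$ and an irreducible tempered representation $\pi$ such that $\pi(h)$ is not compact. In particular, a locally compact group whose reduced $C^*$-algebra is CCR is unimodular.

\label{main}

\end{theorem}

This answers the question of Deitmar and van Dijk.

\begin{corollary}

Every CCR group, and hence every trace class group, is unimodular.

\end{corollary}

For a Gelfand pair $(G,K)$, the $K$-fixed subspace of an irreducible unitary representation has dimension at most one. So the next corollary contains Berg's theorem. Notice that it asks for no uniform bound on the dimensions.

\begin{corollary}

Suppose that $G$ has a compact subgroup $K$ whose fixed subspace is finite-dimensional in every irreducible tempered representation. Then $G$ is unimodular. In particular, every non-unimodular totally disconnected locally compact group has an irreducible tempered representation which is not admissible.

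\label{fixed}

\end{corollary}

Finally, non-unimodularity always leaves a trace in the Fell topology.

\begin{corollary}

If $G$ is second countable and not unimodular, then it has two inequivalent irreducible tempered representations, one of which is weakly contained in the other.

\label{T1}

\end{corollary}

\section{More on order-preserving operators}

\label{operators}

A bounded operator $S$ on a complex $L^2$-space is \emph{order-preserving} if it sends nonnegative functions to nonnegative functions. In that case $S^*$ is order-preserving too, $S$ commutes with complex conjugation, and $|S\eta| \leq S|\eta|$ for all $\eta$. We begin by constructing approximate eigenvectors.

\begin{lemma}

Let $T$ be order-preserving, let $\xi_0 \geq 0$, and suppose that $\rho = \limsup_n \| T^n\xi_0 \|^{1/n}$ is nonzero. Then there are nonnegative unit vectors $\xi_i$, $i \geq 1$, with $\| T\xi_i - \rho\xi_i \| \to 0$.

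\label{pringsheim}

\end{lemma}

\begin{proof}

If not, there is $0 < \epsilon < \rho$ such that $\| (\rho - T)\xi \| \geq 3\epsilon \| \xi \|$ for all $\xi \geq 0$. Put $s = \rho + \epsilon/2$, so that $\| (s - T)\xi \| \geq 2\epsilon \| \xi \|$ for all $\xi \geq 0$. Since $s > \rho$, the series
\[ u_k = \sum_{n \geq 0} \binom{n+k}{k} s^{-n-k-1} T^n\xi_0 \]
converges absolutely for each $k \geq 0$, and $u_k \geq 0$. We have $(s-T)u_0 = \xi_0$, and Pascal's rule gives $(s-T)u_k = u_{k-1}$ for $k \geq 1$. Hence $\| u_k \| \leq (2\epsilon)^{-k-1} \| \xi_0 \|$. Each term of the series lies between $0$ and $u_k$, so
\[ \binom{n+k}{k} s^{-n-k-1} \| T^n\xi_0 \| \leq (2\epsilon)^{-k-1} \| \xi_0 \| \]
for all $n$ and $k$. Multiply by $\epsilon^k$ and sum over $k$. As $\epsilon < s$, the binomial series yields
\[ (s - \epsilon)^{-n-1} \| T^n\xi_0 \| \leq \epsilon^{-1} \| \xi_0 \|. \]
Therefore $\rho \leq s - \epsilon = \rho - \epsilon/2$, a contradiction.

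\end{proof}

Call an order-preserving operator $S$ \emph{balanced} if $P(S) - S^*$ is order-preserving for some polynomial $P$ with nonnegative coefficients. Taking adjoints shows that $S^*$ is then balanced as well. For a measurable subset $E$ of a measure space $Y$, we regard $L^2(E)$ as a subspace of $L^2(Y)$. It \emph{reduces} $S$ if it is stable under $S$ and $S^*$, or equivalently if multiplication by $\one_E$ commutes with $S$.

\begin{lemma}

Let $S$ be a balanced operator on $L^2(Y)$, and let $f \geq 0$ be a nonzero vector with $Sf = sf$, where $s > 0$. Put $E = \{ f > 0 \}$.
\begin{enumerate}
\item[(a)] The subspace $L^2(E)$ reduces $S$.
\item[(b)] If $\eta \in L^2(E)$ is nonzero and $S^*\eta = z\eta$, then $|z| \leq s$. If moreover $|z| = s$, then $S^*|\eta| = s|\eta|$.
\end{enumerate}

\label{modulus}

\end{lemma}

\begin{proof}

The functions $\eta$ which satisfy $|\eta| \leq cf$ for some constant $c$ are dense in $L^2(E)$. For such $\eta$ we have $|S\eta| \leq csf$ and $|S^*\eta| \leq cS^*f \leq cP(s)f$, which proves (a).

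For (b), the function $w = S^*|\eta| - |z||\eta|$ is nonnegative, and it lies in $L^2(E)$ by (a). Pairing it with $f$ gives
\[ 0 \leq \langle w,f \rangle = (s - |z|) \langle |\eta|,f \rangle. \]
Since $\langle |\eta|,f \rangle > 0$, we get $|z| \leq s$. In the case of equality $\langle w,f \rangle = 0$, which forces $w = 0$ because $f > 0$ on $E$.

\end{proof}

The next two lemmas let us pass from arbitrary representations of $A_{\mu}$ to irreducible ones, and from there to the group.

\begin{lemma}

Let $A$ be the $C^*$-algebra generated by an operator $T$, and let $s > 0$. Suppose that $A$ has a representation $\theta$ such that $s$ is an eigenvalue of $\theta(T)$ but not of $\theta(T)^*$. Then $A$ has an irreducible representation with the same property.

\label{disintegrate}

\end{lemma}

\begin{proof}

Choose $f \neq 0$ with $\theta(T)f = sf$. The closure of $\theta(A)f$ contains $f$, and it is separable because $A$ is. After restricting to it, we may assume that $\theta$ is a cyclic representation on a separable space. Such a representation of a separable $C^*$-algebra is a direct integral $\int^{\oplus} \sigma_y \, dy$ of irreducible representations \cite[8.5.2]{Dix}.

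The projection onto the kernel of a bounded operator $X$ is the strong limit of $(1 + nX^*X)^{-1}$. So if $X = \int^{\oplus} X_y \, dy$, dominated convergence shows that this projection is the direct integral of the projections onto the spaces $\ker X_y$. Apply this to $\theta(T) - s$ and to $\theta(T)^* - s$. We find that $\sigma_y(T) - s$ has a nonzero kernel for $y$ in a set of positive measure, while $\sigma_y(T)^* - s$ is injective for almost all $y$. Some $y$ therefore has both properties.

\end{proof}

\begin{lemma}

Let $\mu \in \PG$, and suppose that $\pi(\mu)$ is compact for every irreducible tempered representation $\pi$. Then $\sigma(\lambda(\mu))$ is compact for every irreducible representation $\sigma$ of $A_{\mu}$.

\label{extend}

\end{lemma}

\begin{proof}

An irreducible representation of a $C^*$-subalgebra is contained in the restriction of some irreducible representation of the ambient algebra \cite[2.10.2]{Dix}. Applied to $A_{\mu} \subset C^*_r(G)$, this exhibits $\sigma(\lambda(\mu))$ as the restriction of some $\pi(\mu)$ to a closed invariant subspace.

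\end{proof}

Now we describe the space on which these lemmas will be used. Fix a free ultrafilter $\uf$ on the positive integers. The ultrapower of $L^2(G)$ consists of the classes $[\xi_i]$ of bounded sequences in $L^2(G)$, modulo those with $\lim_{\uf} \| \xi_i \|_2 = 0$. It is a Hilbert space under
\[ \langle [\xi_i],[\eta_i] \rangle = \lim_{\uf} \langle \xi_i,\eta_i \rangle, \]
and it carries a complex conjugation and lattice operations, defined termwise. By a theorem of Dacunha-Castelle and Krivine \cite{DK} (see also \cite[Section 3]{Hei}), an ultrapower of an $L^2$-space is isometrically lattice isomorphic to $L^2(Y)$ for some measure space $Y$. We make this identification for the rest of the paper. The nonnegative unit vectors of $L^2(Y)$ are then exactly the classes of sequences of nonnegative unit vectors in $L^2(G)$.

Bounded operators on $L^2(G)$ act termwise on $L^2(Y)$. This action is a $*$-homomorphism, and it takes order-preserving operators to order-preserving operators. In particular $A_{\mu}$ acts on $L^2(Y)$. We write $\Lambda(h)$ for the operator induced by $\lambda(h)$. Then $s > 0$ is a cone eigenvalue of $\mu$ if and only if $\Lambda(\mu)f = sf$ for some nonnegative unit vector $f \in L^2(Y)$.

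\begin{lemma}

If $\mu \in \PG$ is non-degenerate, there exist $C > 0$ and $k \geq 2$ such that $\mu$ and $\mu^*$ are both bounded by $C(\mu^2 + \cdots + \mu^k)$. In particular, $\Lambda(\mu)$ is balanced.

\label{balanced}

\end{lemma}

\begin{proof}

The subgroup $H = \bigcup_{n \geq 1} O_{\mu}^n$ is open, hence closed, so it contains the compact set $B = \supp \mu \cup \supp \mu^*$. Also $H = O_{\mu}H = \bigcup_{n \geq 2} O_{\mu^n}$. By compactness, the continuous function $\mu^2 + \cdots + \mu^k$ has a positive lower bound on $B$ for some $k$.

\end{proof}

\section{A lower bound and the proof of Theorem \ref{cone}}

The following estimate says that, up to a constant, no nonnegative vector decays faster under convolution than $\mu$ itself.

\begin{lemma}

Given $\mu \in \PG$ and $\delta > 0$, there exists $c > 0$ such that
\[ \| h * \mu^2 * \xi \|_2 \geq c \| h * \mu \|_2 \]
for all $h \in \PG$ and all nonnegative unit vectors $\xi \in L^2(G)$ with $\| \mu * \xi \|_2 \geq \delta$.

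\label{domination}

\end{lemma}

\begin{proof}

For $v \in L^2(G)$ put $\varphi_v(x) = \langle \lambda(x)v,v \rangle$. Choose a neighborhood $W$ of the identity such that $\| \mu(x^{-1} \, \cdot) - \mu \|_1 \leq \delta/2$ for $x \in W$. Then choose $\kappa \in \PG$ with
\[ \kappa(1) > 0, \qquad (\supp \kappa)(\supp \kappa)^{-1} \subset W, \qquad \| \kappa \|_2^2 \leq \delta^2/2. \]
Since $O_{\kappa}$ is a neighborhood of the identity, $O_{\mu * \kappa} = O_{\mu}O_{\kappa}$ contains the closure of $O_{\mu}$. So $\mu * \kappa \geq c\mu$ for some $c > 0$. These choices depend only on $\mu$ and $\delta$.

Let $\xi$ be as in the statement and put $\eta = \mu * \xi$. For $x \in W$ we have $\| \lambda(x)\eta - \eta \|_2 \leq \delta/2$, whence
\[ \varphi_{\eta}(x) \geq \| \eta \|_2 (\| \eta \|_2 - \delta/2) \geq \delta^2/2 \geq \varphi_{\kappa}(x). \]
Outside $W$ we have $\varphi_{\kappa} = 0$, while $\varphi_{\eta} \geq 0$ because $\eta \geq 0$. Thus $\varphi_{\eta} \geq \varphi_{\kappa}$ on all of $G$. For any $\nu \in \PG$, the identity
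\[ \| \nu * v \|_2^2 = \int_G \int_G \nu(x)\nu(y) \varphi_v(y^{-1}x) \, dx \, dy \]
now shows that $\| \nu * \eta \|_2 \geq \| \nu * \kappa \|_2$. Taking $\nu = h * \mu$, we obtain
\[ \| h * \mu^2 * \xi \|_2 \geq \| h * \mu * \kappa \|_2 \geq c \| h * \mu \|_2. \qedhere \]

\end{proof}

\begin{corollary}

Let $\mu \in \PG$, and let $f \in L^2(Y)$ be a nonnegative unit vector with $\Lambda(\mu)f = sf$, where $s > 0$. Then there exists $c > 0$ such that $\| \Lambda(h)f \| \geq c \| h * \mu \|_2$ for all $h \in \PG$.

\label{ultra}

\end{corollary}

\begin{proof}

Write $f = [\xi_i]$ with nonnegative unit vectors $\xi_i$. Then $\lim_{\uf} \| \mu * \xi_i \|_2 = s$, so the lemma applies with $\delta = s/2$ to $\uf$-almost all of the $\xi_i$. Pass to the limit and use $\Lambda(h * \mu^2)f = s^2\Lambda(h)f$.

\end{proof}

\begin{proof}[Proof of Lemma \ref{limit}]

Put $a_n = \| \mu^n \|_2$. The inequality $\rho(\mu) \leq r(\mu)$ follows from $\mu^{n+1} = \lambda(\mu)^n\mu$. Let $B$ be a compact neighborhood of the identity containing $\supp \mu$. Then $B^2$ is covered by finitely many left translates of $B$, say $N$ of them. By induction $B^n$ is covered by $N^{n-1}$ left translates, so the Cauchy--Schwarz inequality gives
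\[ \| \mu \|_1^n = \| \mu^n \|_1 \leq (N^{n-1}|B|)^{1/2} a_n, \]
where $|B|$ is the Haar measure of $B$. Hence $\rho(\mu) \geq N^{-1/2} \| \mu \|_1 > 0$.

Suppose now that $\mu$ is non-degenerate. Lemma \ref{balanced} implies $\mu^m \leq C(\mu^{m+1} + \cdots + \mu^{m+k-1})$ for all $m \geq 1$. Since $a_{n+1} \leq \| \mu \|_1 a_n$ for all $n$, it follows that $a_{m+1} \geq \delta a_m$ with $\delta > 0$ independent of $m$. We may therefore apply Lemma \ref{domination} to $h = \mu^n$ and $\xi = \mu^m/a_m$, which gives
\[ \| \mu \|_1^2 \, a_{n+m} \geq a_{n+m+2} \geq c \, a_{n+1}a_m \geq c\delta \, a_na_m. \]
So a constant multiple of $(a_n)$ is supermultiplicative, and $a_n^{1/n}$ converges by Fekete's lemma.

\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]

As $\rho(\mu) > 0$, Lemma \ref{pringsheim} with $T = \lambda(\mu)$ and $\xi_0 = \mu$ shows that $\rho(\mu)$ is a cone eigenvalue. Let $s$ be any cone eigenvalue, and choose a nonnegative unit vector $f \in L^2(Y)$ with $\Lambda(\mu)f = sf$. Corollary \ref{ultra} with $h = \mu^n$ gives $s^n \geq c \| \mu^{n+1} \|_2$ for all $n \geq 1$, so $s \geq \rho(\mu)$.

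\end{proof}

\section{The proof of Lemma \ref{twist}}

This is the step at which the modular function enters.

\begin{proof}[Proof of Lemma \ref{twist}]

Because $\Delta$ is a homomorphism, $(\mu_t)^n = \Delta^t \mu^n$. For any $h \in C_c(G)$ we have
\[ \| h^* \|_2^2 = \int_G \Delta(x)^{-2} |h(x^{-1})|^2 \, dx = \int_G \Delta(x) |h(x)|^2 \, dx = \| \Delta^{1/2}h \|_2^2. \]
With $h = (\mu_t)^n$ this reads $\| ((\mu_t)^*)^n \|_2 = \| (\mu_{t+1/2})^n \|_2$, and the first assertion follows.

For the second, consider
\[ F(t) = \log \rho(\mu_t) = \limsup_{n \to \infty} \frac{1}{2n} \log \int_G \Delta(x)^{2t} \mu^n(x)^2 \, dx, \]
which is finite by Lemma \ref{limit}. By H\"older's inequality $F$ is an upper limit of convex functions, so it is convex. The hypothesis allows us to find $b > 1$ and $\nu \in \PG$ such that $\nu \leq \mu$ and $\Delta \geq b$ on $\supp \nu$. For $t \geq 0$ we then have $\mu_t \geq b^t\nu$, so that
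\[ F(t) \geq t \log b + \log \rho(\nu). \]
Since $\rho(\nu) > 0$, there exists $t_0 > 0$ with $F(t_0) > F(0)$. Convexity makes $F$ strictly increasing on $[t_0,\infty)$. Thus $\rho(\mu_t) < \rho(\mu_{t+1/2}) = \rho((\mu_t)^*)$ for all $t \geq t_0$.

\end{proof}

\section{The proof of Theorem \ref{fredholm}}

We apply Theorem \ref{cone} twice, first to $\mu$ and then to $\mu^*$.

\begin{proof}[Proof of Theorem \ref{fredholm}]

Put $s = \rho(\mu)$ and $S = \Lambda(\mu)$, so that $S^* = \Lambda(\mu^*)$. By Theorem \ref{cone} there is a nonnegative unit vector $f \in L^2(Y)$ with $Sf = sf$. Let $E = \{ f > 0 \}$. The operator $S$ is balanced by Lemma \ref{balanced}, so Lemma \ref{modulus}(a) shows that $L^2(E)$ is a representation of $A_{\mu}$. It contains the eigenvector $f$.

Suppose that $S^*\eta = s\eta$ for some nonzero $\eta \in L^2(E)$. Lemma \ref{modulus}(b) gives $S^*|\eta| = s|\eta|$, so $s$ is a cone eigenvalue of $\mu^*$. By Theorem \ref{cone} we get $\rho(\mu) = s \geq \rho(\mu^*)$, contrary to the hypothesis.

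Thus, on $L^2(E)$, the number $s$ is an eigenvalue of $S$ but not of $S^*$. Lemma \ref{disintegrate} produces the required irreducible representation $\sigma$. Since $s \neq 0$, the Fredholm alternative shows that $\sigma(\lambda(\mu))$ is not compact, and the last assertion follows from Lemma \ref{extend}.

\end{proof}

\section{The proof of Theorem \ref{radius}}

\label{radiusproof}

The plan is to choose the eigenvector $f$ so that it generates an irreducible representation of $A_{\mu}$, and then to compute the spectral radius there. This section is not needed for Theorem \ref{main}.

Let $\mu$ be as in Theorem \ref{radius}, and write $s = \rho(\mu)$, $T = \lambda(\mu)$, $S = \Lambda(\mu)$ and $A = A_{\mu}$. Let $\mathcal{C}$ be the set of nonnegative unit vectors $f \in L^2(Y)$ with $Sf = sf$, which is nonempty by Theorem \ref{cone}. Fix a dense sequence $(a_j)_{j \geq 1}$ in the unit ball of $A$, and for a unit vector $v$ in $L^2(G)$ or $L^2(Y)$ put
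\[ \Phi(v) = \sum_{j \geq 1} 2^{-j} | \langle a_jv,v \rangle |^2. \]
We call $f \in \mathcal{C}$ \emph{extremal} if it maximizes $\Phi$ on $\mathcal{C}$.

\begin{lemma}

Extremal vectors exist. If $f$ is extremal and $L^2(E)$ reduces $S$, then
\begin{equation}
\langle af,\one_Ef \rangle = \| \one_Ef \|^2 \langle af,f \rangle \qquad \text{for all } a \in A,
\label{state}
\end{equation}
and $\one_Ef/\| \one_Ef \|$ is extremal whenever $\one_Ef \neq 0$.

\label{extremal}

\end{lemma}

\begin{proof}

The series defining $\Phi$ converges uniformly, so $\Phi([\xi_i]) = \lim_{\uf} \Phi(\xi_i)$ for any sequence of unit vectors. Let $m$ be the supremum of $\Phi$ on $\mathcal{C}$. For each $i$, take an element of $\mathcal{C}$ at which $\Phi > m - 1/i$. A suitable term of a sequence representing it is a nonnegative unit vector $\xi_i \in L^2(G)$ with
\[ \Phi(\xi_i) > m - 1/i \qquad \text{and} \qquad \| T\xi_i - s\xi_i \|_2 < 1/i. \]
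Then $[\xi_i]$ is extremal.

Now let $f$ and $E$ be as in the statement, and put $t = \| \one_Ef \|^2$. There is nothing to prove if $t$ is $0$ or $1$. Otherwise let $f_1$ and $f_2$ be the normalizations of $\one_Ef$ and $f - \one_Ef$. Multiplication by $\one_E$ commutes with $A$, so $f_1,f_2 \in \mathcal{C}$ and
\[ \langle af,f \rangle = t \langle af_1,f_1 \rangle + (1-t) \langle af_2,f_2 \rangle. \]
Hence $m = \Phi(f) \leq t\Phi(f_1) + (1-t)\Phi(f_2) \leq m$. By strict convexity of $z \mapsto |z|^2$, the vectors $f$, $f_1$ and $f_2$ give the same value to every $a_j$, and therefore to every $a \in A$. So $f_1$ is extremal, and $\langle af,\one_Ef \rangle = t \langle af_1,f_1 \rangle = t \langle af,f \rangle$.

\end{proof}

\begin{lemma}

There exists $f \in \mathcal{C}$ such that $A$ acts irreducibly on the closure of $Af$.

\label{irreducible}

\end{lemma}

\begin{proof}

Start with an extremal vector $f_0$. By Lemma \ref{extend} and the Fredholm alternative, $A$ has no irreducible representation in which $s$ is an eigenvalue of $T$ but not of $T^*$. By Lemma \ref{disintegrate} it has no such representation at all. So $S^*$ has an eigenvector with eigenvalue $s$ in $L^2(\{ f_0 > 0 \})$. By Lemma \ref{modulus}(b), the modulus $f'$ of this eigenvector satisfies $S^*f' = sf'$.

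Put $Z = \{ f' > 0 \}$. Lemma \ref{modulus}(a), applied to $S^*$ and $f'$, shows that $L^2(Z)$ reduces $S$. Let $f$ be the normalization of $\one_Zf_0$. Then $f$ is extremal, and $\{ f > 0 \} = Z$ up to a null set. Let $V \subset L^2(Z)$ be the closure of $Af$, which contains $f = s^{-1}Sf$, and let $Q$ be the orthogonal projection onto $V$.

We claim that $Q\eta \in \C f$ for every $\eta \in L^2(Z)$ with $S\eta = s\eta$. Taking real and imaginary parts, we may assume that $\eta$ is real. For $c \in \R$, the function $\eta - cf$ lies in $\ker(S - s)$. So does its modulus, by Lemma \ref{modulus}(b) applied to $S^*$ and $f'$, and hence so does its positive part. Setting $E_c = \{ \eta > cf \}$, we conclude from Lemma \ref{modulus}(a) that $L^2(E_c)$ reduces $S$ (trivially so if $E_c$ is null). Now \eqref{state} says that
\[ Q(\one_{E_c}f) = \| \one_{E_c}f \|^2 f. \]
The functions
\[ \eta_N = \sum_{|j| \leq N^2} \frac{j}{N} \big( \one_{E_{j/N}} - \one_{E_{(j+1)/N}} \big) f \]
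satisfy $|\eta - \eta_N| \leq f/N + |\eta| \one_{\{ |\eta| \geq Nf \}}$, so they converge to $\eta$ in $L^2(Z)$. As $Q\eta_N \in \C f$ for every $N$, the claim follows.

In particular $V \cap \ker(S - s) = \C f$. A bounded operator on $V$ which commutes with $A$ must therefore multiply $f$ by a scalar. Since $f$ is cyclic, the operator is that scalar, and $V$ is irreducible.

\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]

Take $f$ as in Lemma \ref{irreducible}, let $V$ be the closure of $Af$, and let $S_V$ be the restriction of $S$ to $V$. This operator is compact by Lemma \ref{extend}, and its spectral radius is at least $s > 0$. So that spectral radius is the modulus of an eigenvalue of $S_V^* = S^*|_V$. Since $V \subset L^2(\{ f > 0 \})$, Lemma \ref{modulus}(b) shows that the spectral radius of $S_V$ is exactly $s$.

It remains to prove that $\| T^n \| \leq \| S_V^n \|$ for all $n$, for then $r(\mu) \leq \rho(\mu)$ and Lemma \ref{limit} finishes the proof. Put $h = (\mu^n)^* * \mu^n$ and $M = \| S_V^n \|^2 = \| \Lambda(h)|_V \|$. By Corollary \ref{ultra},
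\[ c \| h^k * \mu \|_2 \leq \| \Lambda(h)^kf \| \leq M^k \qquad \text{for all } k \geq 1. \]
Given $\psi \in C_c(G)$, compactness of its support lets us write $|\psi| \leq R\mu$, where $R$ is a finite linear combination of right translations with positive coefficients. The operator $R$ is bounded on $L^2(G)$ and commutes with $\lambda(h)$, so
\[ \| \lambda(h)^k\psi \|_2 \leq \| R(h^k * \mu) \|_2 \leq c^{-1} \| R \| M^k \]
for all $k$. As $\lambda(h)$ is self-adjoint, $\psi$ lies in its spectral subspace for $[-M,M]$. These $\psi$ are dense in $L^2(G)$, and thus $\| T^n \|^2 = \| \lambda(h) \| \leq M$.

\end{proof}

\section{The proof of Theorem \ref{main}}

All that is left is to choose a function to which Lemma \ref{twist} and Theorem \ref{fredholm} apply.

\begin{proof}[Proof of Theorem \ref{main}]

Pick $g \in G$ with $\Delta(g) > 1$ and $\nu_0 \in \PG$ with $\nu_0(g) > 0$. Put
\[ \nu(x) = \int_K \int_K \nu_0(k_1xk_2) \, dk_1 \, dk_2 \qquad \text{and} \qquad \mu = \nu + \nu^*. \]
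The set $O_{\mu}$ is symmetric and contains $g$, and $O_{\mu_t} = O_{\mu}$ for all $t$. So each $\mu_t$ is non-degenerate. It is also bi-$K$-invariant, because $\Delta$ is trivial on $K$. By Lemma \ref{twist} we can choose $t$ so that $h = \mu_t$ satisfies $\rho(h) < \rho(h^*)$. Theorem \ref{fredholm} now provides an irreducible tempered representation $\pi$ for which $\pi(h)$ is not compact.

\end{proof}

\begin{proof}[Proof of Corollary \ref{fixed}]

If $h \in C_c(G)$ is bi-$K$-invariant, the range of $\pi(h)$ consists of $K$-fixed vectors. Under the hypothesis, $\pi(h)$ therefore has finite rank for every irreducible tempered $\pi$, and $G$ is unimodular by Theorem \ref{main}. For the last assertion, take $K$ to be a compact open subgroup.

\end{proof}

\begin{proof}[Proof of Corollary \ref{T1}]

Glimm \cite{Gli} proved that a separable $C^*$-algebra is CCR if and only if its space of equivalence classes of irreducible representations is $T_1$. The algebra $C^*_r(G)$ is separable, and by Theorem \ref{main} it is not CCR. So some point of this space has another point in its closure.

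\end{proof}

\appendix

\section{The groups $G_{p,q}$}

Here we verify what was said about the groups of subsection \ref{examples}. They show that in Theorem \ref{radius} and Corollary \ref{fixed} it is not enough to impose the hypothesis on almost all of the irreducible representations in a decomposition of $\lambda$.

Let $N = \Q_p \times \Q_q$ and $G = G_{p,q} = N \rtimes \langle g \rangle$, where $g$ acts by $\alpha(x,y) = (px,q^{-1}y)$. Since $\alpha$ multiplies the Haar measure of $N$ by $q/p$, the group $G$ is unimodular exactly when $p = q$. It is solvable, hence amenable, so all of its unitary representations are tempered.

Identify $N$ with its Pontryagin dual in the standard way, so that $U = \Z_p \times \Z_q$ is its own annihilator. The representation $\pi_{\chi}$ induced from $\chi = (a,b)$ acts on $\ell^2(\Z)$ by
\[ \pi_{\chi}(g)\delta_n = \delta_{n+1}, \qquad \pi_{\chi}(u)\delta_n = \chi(\alpha^{-n}u)\delta_n \quad (u \in N). \]
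If $\chi \neq 0$, the characters $\chi \circ \alpha^{-n} = (p^{-n}a,q^nb)$ are pairwise distinct, so $\pi_{\chi}$ is irreducible. Induction in stages gives $\lambda \cong \int^{\oplus} \pi_{\chi} \, d\chi$.

A compact open subgroup $K \subset G$ lies in $N$. Its fixed subspace in $\pi_{\chi}$ is the closed span of those $\delta_n$ for which $(p^{-n}a,q^nb)$ belongs to the compact open subgroup $K^{\perp}$. There are finitely many such $n$ if $a$ and $b$ are both nonzero, and infinitely many otherwise. So $\pi_{\chi}$ is admissible for almost every $\chi$, whether or not $G$ is unimodular.

Finally, we exhibit a non-degenerate $\mu$ with $\rho(\mu) < r(\mu)$. Give $U$ measure one, let $\nu$ be the multiple of $\one_{UgU}$ with integral one, and put $\mu = \frac23 \nu + \frac13 \nu^*$. Amenability gives $r(\mu) = 1$. For $\chi = (a,b) \in U$, the $U$-fixed subspace of $\pi_{\chi}$ is $\ell^2(I_{\chi})$, where
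\[ I_{\chi} = \{ n \in \Z \ | \ -v_q(b) \leq n \leq v_p(a) \} \]
and $v_p,v_q$ are the valuations. The operator $\pi_{\chi}(\nu)$ is the compression of the shift to this subspace. Let $(X_n)$ be the walk on $\Z$ which starts at $0$ and takes the steps $+1$ and $-1$ with probabilities $\frac23$ and $\frac13$. Then $\pi_{\chi}(\mu)^n\delta_0$ is the distribution of $X_n$ for the walk killed on leaving $I_{\chi}$, so
\[ \| \pi_{\chi}(\mu)^n\delta_0 \|_2 \leq \| \pi_{\chi}(\mu)^n\delta_0 \|_1 \leq \Prob(X_n \leq v_p(a)). \]
The functions $x \mapsto \langle \lambda(x)\one_U,\one_U \rangle$ and $x \mapsto \int_U \langle \pi_{\chi}(x)\delta_0,\delta_0 \rangle \, d\chi$ are both equal to $\one_U$, and $\mu^n * \one_U = \mu^n$. Separating the cases $v_p(a) \geq n/6$ and $v_p(a) < n/6$, we get
\[ \| \mu^n \|_2^2 = \int_U \| \pi_{\chi}(\mu)^n\delta_0 \|_2^2 \, d\chi \leq p^{-n/6} + \Prob(X_n \leq n/6)^2. \]
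Since $X_n$ has mean $n/3$, the right side decays exponentially by Hoeffding's inequality. Therefore $\rho(\mu) < 1 = r(\mu)$.

\begin{thebibliography}{99}

\bibitem{ALSW} B. Anderson-Sackaney, T. de Laat, E. Samei and M. Wiersma, \emph{Entropies and Poisson boundaries of random walks on groups with rapid decay}, arXiv:2410.19689.

\bibitem{BE} B. Bekka and S. Echterhoff, \emph{On unitary representations of algebraic groups over local fields}, Represent. Theory \textbf{25} (2021), 508--526.

\bibitem{Berg} C. Berg, \emph{Dirichlet forms on symmetric spaces}, Ann. Inst. Fourier \textbf{23} (1973), 135--156.

\bibitem{BC} C. Berg and J. P. R. Christensen, \emph{Sur la norme des op\'erateurs de convolution}, Invent. Math. \textbf{23} (1974), 173--178.

\bibitem{Car} M. Carter, \emph{On the unitary representation theory of locally compact contraction groups}, arXiv:2311.03041.

\bibitem{DK} D. Dacunha-Castelle and J.-L. Krivine, \emph{Applications des ultraproduits \`a l'\'etude des espaces et des alg\`ebres de Banach}, Studia Math. \textbf{41} (1972), 315--334.

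\bibitem{DvD} A. Deitmar and G. van Dijk, \emph{Trace class groups}, J. Lie Theory \textbf{26} (2016), 269--291; arXiv:1501.02375.

\bibitem{vD} G. van Dijk, \emph{Trace class groups: the case of semi-direct products}, J. Lie Theory \textbf{29} (2019).

\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{FN} K.-H. F\"orster and B. Nagy, \emph{On the local spectral theory of positive operators}, Oper. Theory Adv. Appl. \textbf{28}, Birkh\"auser, 1988, 71--81.

\bibitem{Gli} J. Glimm, \emph{Type I $C^*$-algebras}, Ann. of Math. \textbf{73} (1961), 572--612.

\bibitem{GPT} K. Golubeva, M. Pan and O. Tamuz, \emph{Asymptotic R\'enyi entropies of random walks on groups}, arXiv:2307.15827.

\bibitem{Hei} S. Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem{Kes} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. \textbf{92} (1959), 336--354.

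\bibitem{LR} H. Leptin and L. Robertson, \emph{Every locally compact MAP group is unimodular}, Proc. Amer. Math. Soc. \textbf{19} (1968), 1079--1082.

\bibitem{MP} V. M\"uller and A. Peperko, \emph{On the Bonsall cone spectral radius and the approximate point spectrum}, arXiv:1612.01755.

\bibitem{Puk} L. Puk\'anszky, \emph{Unitary representations of Lie groups with cocompact radical and applications}, Trans. Amer. Math. Soc. \textbf{236} (1978), 1--49.

\bibitem{Sch} H. H. Schaefer, \emph{Banach lattices and positive operators}, Springer, 1974.

\bibitem{Sha} Y. Shalom, \emph{Rigidity, unitary representations of semisimple groups, and fundamental groups of manifolds with rank one transformation group}, Ann. of Math. \textbf{152} (2000), 113--182.

\bibitem{Shi} V. Shirbisheh, \emph{Locally compact Hecke pairs}, arXiv:1402.2529.

\end{thebibliography}

\end{document}
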